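\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}

\title[Singular multipliers by greedy approximation]{Multi-linear singular multipliers by greedy approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Muscalu, Tao and Thiele on multi-linear multipliers singular along a subspace, in its full range of exponents. Greedy approximation by plane waves replaces the selection of trees, and all dimensions of the subspace are treated at once.
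\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\ge 2$, and give the hyperplane
$$\Gamma=\{\xi\in\R^n:\xi_1+\dots+\xi_n=0\}$$
the measure $d\xi=d\xi_1\cdots d\xi_{n-1}$. Write $e(s)=\exp(2\pi\sqrt{-1}\,s)$. A bounded function $m$ on $\Gamma$ determines an operator
$$T(f_1,\dots,f_{n-1})(x)=\int_\Gamma m(\xi)\prod_{i=1}^{n-1}\hat f_i(\xi_i)e(x\xi_i)\,d\xi$$
on Schwartz functions, and a form
$$\Lambda(f_1,\dots,f_n)=\int T(f_1,\dots,f_{n-1})f_n=\int_\Gamma m(\xi)\prod_{i=1}^n\hat f_i(\xi_i)\,d\xi .$$
We are concerned with the estimates
\begin{equation}\label{holder}
\|T(f_1,\dots,f_{n-1})\|_p\le C\prod_{i=1}^{n-1}\|f_i\|_{p_i},
\end{equation}
where
\begin{equation}\label{exponents}
1<p_1,\dots,p_{n-1}\le\infty,\qquad \frac1p=\frac1{p_1}+\dots+\frac1{p_{n-1}}>0 .
\end{equation}
We define $p_n$ by $1/p_n=1-1/p$. Thus $p=p_n'$, and $p_n$ is negative when $p<1$.

For symbols of order zero that are singular only at the origin, \eqref{holder} is due to Coifman and Meyer \cite{CM}, Kenig and Stein \cite{KS}, and Grafakos and Torres \cite{GT}. The symbol of the bilinear Hilbert transform jumps across a line, and Lacey and Thiele \cite{LT1}, \cite{LT2} proved \eqref{holder} for it when $p>2/3$. Muscalu, Tao and Thiele \cite{MTT} found the following common generalization, of which we give a new proof.

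\begin{theorem}\label{main}
Let $\Gamma'\subset\Gamma$ be a subspace of dimension $k$, with $0\le k<n/2$, which is a graph over every set of $k$ of the coordinates. Let $m\in C^{2n+1}(\Gamma\setminus\Gamma')$ satisfy
\begin{equation}\label{symbol}
|\partial^\alpha m(\xi)|\le C\dist(\xi,\Gamma')^{-|\alpha|},\qquad|\alpha|\le 2n+1 .
\end{equation}
Then \eqref{holder} holds for all exponents \eqref{exponents} such that
\begin{equation}\label{range}
\sum_{i\in S}\frac1{p_i}<\frac{n-2k+|S|}2\qquad\text{for all non-empty }S\subseteq\{1,\dots,n\}.
\end{equation}
\end{theorem}

The number of derivatives is left unspecified in \cite{MTT}. We prove \eqref{holder} for Schwartz functions; the extension to the whole of $L^{p_1}\times\dots\times L^{p_{n-1}}$, infinite exponents included, is in Section \ref{remarks}.

The proof in \cite{MTT} orders the tiles of the time-frequency plane, selects strongly disjoint trees, and counts them by a $TT^*$ argument. It also needs a weak type square function estimate, a John--Nirenberg argument, an induction on $k$, and multi-linear interpolation. Later work has reorganized and extended this scheme. For $n=3$ there is the outer measure approach of Do and Thiele \cite{DT}, continued in \cite{DO} and \cite{CDO}. For general $n$ there are the local $L^2$ theory of Demeter, Pramanik and Thiele \cite{DPT}, the localized estimates of Benea and Muscalu \cite{BM}, and Vandanjon's treatment of degenerate subspaces \cite{V}. As far as we know, every existing proof of Theorem \ref{main} rests on tree selection and the accompanying almost orthogonality estimate.

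The proof below has none of the steps just listed. Apart from Fourier inversion and Plancherel's identity, it quotes only the Hardy--Littlewood maximal theorem. We go through the dyadic intervals from long to short, and subtract a plane wave from $f_i$ whenever a large local Fourier coefficient remains. By Pythagoras' theorem, the frequencies used on and above an interval $I$ make up a measure $\nu_{i,I}$ of bounded average mass, which increases as $I$ shrinks and controls all Fourier coefficients of $f_i$ on $I$. A product of $k$ of these measures is a measure on $\Gamma'$. We bound $\Lambda$ by integrating against it a square function at a single frequency, and that square function is estimated by a telescoping sum.

Several ingredients are borrowed. The subtraction procedure is the matching pursuit of Mallat and Zhang \cite{MZ}, or the energy increment argument of Frieze and Kannan \cite{FK}, run along a dyadic grid. The closest earlier work in spirit is the proof of Carleson's theorem by Fragkos and Krause \cite{FrK}. They too test against sharply truncated plane waves, truncate the function in height to get below $L^2$, and give up logarithmically many scales; their frequencies are counted by a $TT^*$ argument. Alves and Grafakos \cite{AG}, in extending the range of the bilinear Hilbert transform, remove sets from an input while descending a dyadic grid, and combine this with a tree summation. Bounding a stopped square function by the size of single coefficients goes back to Burkholder and Gundy \cite{BG}; see \cite{FST} for its role in time-frequency analysis. The sparse bound through which we pass is known: it is in \cite{CDO} for $n=3$ and, with rapidly decaying weights, in \cite{BM} for general $n$. What we believe to be new is the construction of the measures $\nu_{i,I}$ and their use in Section \ref{conclusion}.

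The argument is arranged as a chain of reductions. Section \ref{sparse-sec} deduces Theorem \ref{main} from a sparse bound, and Section \ref{discrete} reduces that bound to an estimate on one interval. Sections \ref{except} and \ref{waves} state two lemmas about a single function, which are proved in Sections \ref{greedy-sec} and \ref{square-sec}. They are combined in Section \ref{conclusion}.

\section{Preliminaries}

The notation $A\lesssim B$ means $A\le CB$, where $C$ may depend on $n$, $\Gamma'$, the exponents and the constant in \eqref{symbol}. We write $e_\xi(x)=e(\xi x)$, $\hat f(\xi)=\int fe_{-\xi}$, and
$$\av f_I=\frac1{|I|}\int_If,\qquad[f]_{r,I}=\av{|f|^r}_I^{1/r},\qquad\M_rf(x)=\sup_{I\ni x}\,[f]_{r,I}.$$
By the maximal theorem, $\M_r$ is bounded on $L^s$ for $r<s\le\infty$. The characteristic function of $E$ is $\chi_E$, the unit mass at $\eta$ is $\delta_\eta$, and the total mass of a measure $\nu$ is $\|\nu\|$. When $k=0$, Lebesgue measure on $\Gamma'$ and the empty product of measures both mean $\delta_0$.

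A \emph{grid} $\D$ is one of the three families
$$\{2^j([0,1)+l+(-1)^j\alpha):j,l\in\Z\},\qquad\alpha\in\{0,\tfrac13,\tfrac23\}.$$
Each interval $I$ of a grid is the union of two \emph{halves} in the grid, and is a half of its \emph{parent} $I^*$. Every interval $J$ lies in an interval of some grid of length at most $6|J|$. Indeed, if $3|J|<2^j\le6|J|$, then $J$ contains an endpoint of an interval of length $2^j$ from at most one grid. (This device is credited to Christ in \cite{MTT}.) Once a grid is fixed, \emph{dyadic} refers to it.

\section{Sparse bounds}\label{sparse-sec}

\begin{definition}
A collection $\mathcal S$ of intervals is \emph{sparse} if there are pairwise disjoint sets $E_J\subseteq J$, $J\in\mathcal S$, with $|E_J|\ge|J|/2$.
\end{definition}

\begin{theorem}\label{sparse}
Let $\Gamma'$ and $m$ be as in Theorem \ref{main}. Let $1<r_i<2$ for $1\le i\le n$, and suppose that the dual exponents $q_i=r_i'$ satisfy
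\begin{equation}\label{qsum}
\frac1{q_1}+\dots+\frac1{q_n}>k .
\end{equation}
If $f_1,\dots,f_{n-1}$ are Schwartz and $f_n$ is bounded with compact support, then
$$|\Lambda(f_1,\dots,f_n)|\lesssim\sup_{\mathcal S\ \mathrm{sparse}}\ \sum_{J\in\mathcal S}|J|\prod_{i=1}^n[f_i]_{r_i,J}.$$
\end{theorem}

We first show that this implies Theorem \ref{main}, by standard arguments. Apply \eqref{range} to $S=\{i:1/p_i>1/2\}$, or use $k<n/2$ if this set is empty, to get
$$\sum_{i=1}^n\max\Big(\frac1{p_i},\frac12\Big)<n-k .$$
Every term on the left is less than $1$. So we can choose $r_i\in(1,2)$ with $1/r_i>1/p_i$ and $\sum_i1/r_i<n-k$, which is \eqref{qsum}.

Let $F=T(f_1,\dots,f_{n-1})$, where no $f_i$ is identically zero, and put
$$G_J=\prod_{i<n}[f_i]_{r_i,J},\qquad G(x)=\sup_{J\ni x}G_J\le\prod_{i<n}\M_{r_i}f_i(x).$$
H\"older's inequality and the maximal theorem give $\|G\|_p\lesssim\prod_{i<n}\|f_i\|_{p_i}$, so it is enough to show
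\begin{equation}\label{FG}
\|F\|_p\lesssim\|G\|_p .
\end{equation}

If $p\ge1$, then $r_n<p_n\le\infty$. Using the sets $E_J$ we find
$$\Big|\int Ff_n\Big|\lesssim\int G\,\M_{r_n}f_n\lesssim\|G\|_p\|f_n\|_{p_n},$$
and \eqref{FG} follows by duality.

If $p<1$, take $f_n=\overline{\sgn F}\,G^{p-1}\chi_E$ for a bounded interval $E$. This function is bounded, since $G$ is bounded below on $E$. We have $[f_n]_{r_n,J}\le G_J^{p-1}$ whenever $G_J\ne0$. Hence, letting $E$ increase to $\R$,
$$\int|F|G^{p-1}\lesssim\sup_{\mathcal S}\sum_{J\in\mathcal S}|J|G_J^p\le2\int G^p .$$
By H\"older's inequality,
$$\int|F|^p\le\Big(\int|F|G^{p-1}\Big)^p\Big(\int G^p\Big)^{1-p}\lesssim\int G^p ,$$
which is \eqref{FG}.

\section{Discretization}\label{discrete}

We turn to Theorem \ref{sparse}. Let $q_*=\min_iq_i>2$, and fix an integer $N$ with
\begin{equation}\label{N}
N(1-2/q_*)\ge k+3 .
\end{equation}
The definitions below involve a parameter $R\ge1$, which accounts for the tails of the kernel of $T$. No implicit constant depends on $R$, and on a first reading one may take $R=1$. For an interval $I$ put
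$$\ell_I=|I|/R,\qquad w_I(u)=1+\ell_I|u| .$$
Let $\Gamma_i$ be the span of $\Gamma'$ and the $i$-th coordinate axis of $\R^n$.

\begin{definition}
An \emph{$I$-kernel} is a smooth function $\Phi$ on $\R^n$, vanishing outside $I^n$, such that $|\partial^\alpha\Phi|\le\ell_I^{-|\alpha|}$ for $|\alpha|\le nN$ and $\hat\Phi=0$ on each of $\Gamma_1,\dots,\Gamma_n$. For $\xi\in\Gamma'$ we set
$$A(I,\xi)=\sup_\Phi\frac1{(R|I|)^n}\Big|\int_{\R^n}\Phi(z)\prod_{i=1}^n(f_ie_{-\xi_i})(z_i)\,dz\Big|,$$
the supremum being over all $I$-kernels, and
$$A(I)=\int_{\Gamma'}A(I,\xi)\,\ell_I^k\,d\xi .$$
\end{definition}

\begin{lemma}\label{model}
For $f_1,\dots,f_n$ as in Theorem \ref{sparse},
$$|\Lambda(f_1,\dots,f_n)|\lesssim\sup_{R\ge1}\ \max_\D\ \sum_{I\in\D}|I|A(I).$$
\end{lemma}

\begin{proof}
The polynomial $P(u)=\prod_i\dist(u,\Gamma_i)^2$ vanishes on each $\Gamma_i$. It has no zero on $\Gamma\setminus\Gamma'$, because $\Gamma_i\cap\Gamma=\Gamma'$. Let $\mathcal P$ be the differential operator with symbol $P$.

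Choose a non-negative $\psi\in C_c^\infty(\Gamma\setminus\Gamma')$ such that
\begin{equation}\label{partition}
\int_0^\infty\!\!\int_{\Gamma'}\psi(t(\eta-\xi))\,t^k\,d\xi\,\frac{dt}t=1\qquad(\eta\in\Gamma\setminus\Gamma').
\end{equation}
A normalized product of a bump function on $\Gamma'$ and a radial bump function on an annulus in $\Gamma\cap\Gamma'^\perp$ will do. Fix $\gamma\in C_c^\infty(\R)$ with $\gamma(0)=1$, and write $\mathbf 1=(1,\dots,1)$. For $t>0$ and $\xi\in\Gamma'$ define $\Psi=\Psi_{t,\xi}$ on $\R^n$ by
$$\hat\Psi(u+s\mathbf 1)=\gamma(s)\,\frac{\psi(u)}{P(u)}\,m(\xi+u/t),\qquad u\in\Gamma,\ s\in\R .$$
By \eqref{symbol}, these functions are bounded in $C^{2n+1}$ and supported in a fixed compact set. So, uniformly in $t$ and $\xi$,
\begin{equation}\label{decay}
|\partial^\alpha\Psi(y)|\le C_\alpha(1+|y|)^{-2n-1}\qquad\text{for every }\alpha .
\end{equation}

For $\eta\in\Gamma$ we have $\psi(t(\eta-\xi))m(\eta)=\widehat{\mathcal P\Psi}(t(\eta-\xi))$, and Fourier inversion gives
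$$\int_\Gamma e(-ty\cdot\eta)\prod_i\hat f_i(\eta_i)\,d\eta=\int_\R\prod_if_i(x-ty_i)\,dx .$$
Inserting \eqref{partition} in $\Lambda$, and using $\sum_i\xi_i=0$, we obtain
$$\Lambda=\int_0^\infty\!\!\int_{\Gamma'}\int_\R\Big(\int_{\R^n}\mathcal P\Psi(y)\prod_i(f_ie_{-\xi_i})(x-ty_i)\,dy\Big)dx\,t^k\,d\xi\,\frac{dt}t .$$

Take a smooth partition of unity $1=\sum_{R=1,2,4,\dots}\gamma_R$ on $\R^n$, with derivatives bounded uniformly in $R$, such that $\gamma_R$ is supported in $[-R,R]^n$ and vanishes on $[-R/4,R/4]^n$ for $R>1$. Then $\mathcal P\Psi=\sum_R\Phi_R$ with $\Phi_R=\mathcal P(\gamma_R\Psi)$. The function $\Phi_R$ is supported in $[-R,R]^n$, each of its derivatives is $O(R^{-2n-1})$ by \eqref{decay}, and $\hat\Phi_R$ vanishes on each $\Gamma_i$.

Given $x$, $t$ and $R$, some grid has an interval $I\supseteq[x-Rt,x+Rt]$ with $2t\le\ell_I\le12t$. The function $z\mapsto\Phi_R((x\mathbf 1-z)/t)$ is then $O(R^{-2n-1})$ times an $I$-kernel. So the contribution of $\Phi_R$ to the innermost integral is at most a constant times
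$$t^{-n}R^{-2n-1}(R|I|)^nA(I,\xi)\lesssim R^{-1}A(I,\xi).$$
For fixed $I$ and $R$, the pairs $(x,t)$ with $x\in I$ and $2t\le\ell_I\le12t$ have $dx\,dt/t$ measure $O(|I|)$. Integrating, and summing in $R$, proves the lemma.
\end{proof}

The symbol has now disappeared. Fix $R$ and $\D$. What remains to be proved is local.

\begin{theorem}\label{local}
For each dyadic interval $I_0$ there is a collection $\mathcal E(I_0)$ of disjoint dyadic subintervals, of total length at most $|I_0|/2$, with the following property. Call a dyadic interval $I\subseteq I_0$ \emph{good} if it lies in no member of $\mathcal E(I_0)$. Then
\begin{equation}\label{local-est}
\sum_{I\ \mathrm{good}}|I|A(I)\lesssim|I_0|\prod_{i=1}^n[f_i]_{r_i,I_0}.
\end{equation}
\end{theorem}

To deduce Theorem \ref{sparse} we use the usual iteration (compare \cite{L}). Let $\mathcal F\subset\D$ be finite, let $\mathcal S_0$ consist of its maximal elements, and put $\mathcal S_{j+1}=\bigcup_{J\in\mathcal S_j}\mathcal E(J)$. The union $\mathcal S$ of these collections is sparse, with $E_J=J\setminus\bigcup\mathcal E(J)$. Each $I\in\mathcal F$ is good relative to the smallest $J\in\mathcal S$ containing it. Summing \eqref{local-est} over $\mathcal S$ therefore bounds $\sum_{I\in\mathcal F}|I|A(I)$ as required, and Lemma \ref{model} applies.

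\section{Exceptional set}\label{except}

We begin the proof of Theorem \ref{local}. From now on $I$, $J$ and $L$ denote dyadic subintervals of $I_0$. If some $f_i$ vanishes almost everywhere on $I_0$ there is nothing to prove, so we normalize $[f_i]_{r_i,I_0}=1$ for all $i$.

The following lemma is proved in Section \ref{greedy-sec}.

\begin{lemma}\label{control}
Let $1<r<2$, $q=r'$ and $[f]_{r,I_0}=1$. There are a function $W\ge0$ with $\av W_{I_0}\lesssim1$, and non-zero positive measures $\nu_I$ on $\R$, carried by a countable set, with the following properties.
\begin{itemize}
\item[(i)] We have $\|\nu_I\|\le\av W_I$, and $\nu_J\le\nu_I$ whenever $I\subseteq J$.
\item[(ii)] If $L$ is $I$ or a half of $I$, and $\phi\in C_c(\R)$ satisfies $\|\hat\phi\|_1\le1$, then
$$|\av{f\phi}_L|\lesssim\big(1+\av{|f|^r}_I\big)\Big(\int|\av{e_\eta\phi}_L|\,d\nu_I(\eta)\Big)^{1/q}.$$
\end{itemize}
\end{lemma}

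Apply the lemma to each $f_i$, with exponent $r_i$, to obtain $W_i$ and $\nu_{i,I}$. Put $V=\sum_i(|f_i|^{r_i}+W_i)$, and let $\mathcal E(I_0)$ consist of the maximal $J$ with $\av V_J>2\av V_{I_0}$. Their total length is at most $|I_0|/2$. An interval containing a good interval is good, and
\begin{equation}\label{good}
\av{|f_i|^{r_i}}_I+\|\nu_{i,I}\|\lesssim1\qquad\text{for all good }I .
\end{equation}

\section{Plane waves}\label{waves}

\begin{definition}
An \emph{$I$-bump} is a smooth function $\phi$ on $\R$, vanishing outside $I$, with $|\phi^{(j)}|\le\ell_I^{-j}$ for $0\le j\le N$. For $\xi\in\R$ define the semi-norm
$$\|f\|_{I,\xi}=\frac1R\sup_\phi|\av{fe_{-\xi}\phi}_I| ,$$
the supremum being over all $I$-bumps.
\end{definition}

We need two properties of $A(I,\xi)$, regarded as a function of arbitrary locally integrable $f_1,\dots,f_n$.

\begin{lemma}\label{single}
We have $A(I,\xi)\le\prod_i\|f_i\|_{I,\xi_i}$. Moreover, $A(I,\xi)=0$ if there is a $\zeta\in\Gamma'$ such that $f_i$ is a multiple of $e_{\zeta_i}$ for all but at most one $i$.
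\end{lemma}

\begin{proof}
Let $\Phi$ be an $I$-kernel, and write $z=(z',z_n)$. If $\alpha$ is a multi-index in $z'$ with entries at most $N$, then $\ell_I^{|\alpha|}\partial^\alpha\Phi(z',\cdot)$ is an $I$-bump. Integrating $\Phi$ against $(f_ne_{-\xi_n})(z_n)$ thus gives a function of $z'$ whose derivative of order $\alpha$ is at most $R|I|\,\|f_n\|_{I,\xi_n}\ell_I^{-|\alpha|}$. Repeating this in the other variables proves the first claim.

For the second, suppose that the exceptional index is $n$. The function
$$z_n\mapsto\int\Phi(z',z_n)\prod_{i<n}e_{\zeta_i-\xi_i}(z_i)\,dz'$$
has Fourier transform $s\mapsto\hat\Phi(\xi_1-\zeta_1,\dots,\xi_{n-1}-\zeta_{n-1},s)$. This is zero, since $\hat\Phi$ vanishes on $\Gamma_n$.
\end{proof}

We shall therefore compare $f_i$ with a plane wave of a prescribed frequency. For good $I$ and $\xi\in\R$ define
$$\rho_i(I,\xi)=\int w_I(\xi-\eta)^{-N}\,d\nu_{i,I}(\eta),$$
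so that $0<\rho_i\lesssim1$. Also put
$$\eps=1-k\Big(\sum_i\frac1{q_i}\Big)^{-1},\qquad\theta_i=\frac{1-\eps}{q_i}.$$
By \eqref{qsum} we have $0<\eps\le1$. Moreover $0\le\theta_i<1$ and $\sum_i\theta_i=k$. The next lemma is proved in Section \ref{square-sec}.

\begin{lemma}\label{square}
Let $1\le i\le n$ and $\zeta\in\R$. For each good $I$ there are numbers $c=c_i(I,\zeta)\in\mathbb C$ and $\beta_i(I,\zeta)\ge0$ such that, for all $\xi\in\R$,
\begin{align}
\|f_i\|_{I,\xi}+\|ce_\zeta\|_{I,\xi}&\lesssim\rho_i(I,\xi)^{\theta_i},\label{size}\\
\|f_i-ce_\zeta\|_{I,\xi}&\lesssim w_I(\xi-\zeta)^{1+N/q_i}\,\beta_i(I,\zeta)\,\rho_i(I,\xi)^{\theta_i},\label{error}
\end{align}
and such that, for all good $J$,
\begin{equation}\label{carleson}
\sum_{I\subseteq J,\ I\ \mathrm{good}}|I|\,\beta_i(I,\zeta)^2\lesssim|J| .
\end{equation}
The implicit constants do not depend on $\zeta$.
\end{lemma}

\section{Proof of Lemma \ref{control}}\label{greedy-sec}

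For $\lambda\in2^\Z$ let $f^\lambda$ be the restriction of $f$ to the set of $x\in I_0$ with $\lambda|f(x)|^{r-1}\le1$. Then $|f-f^\lambda|\le\lambda|f|^r$ on $I_0$. Since $q>2$ and $(r-1)(q-2)=2-r$, summing a geometric series gives
\begin{equation}\label{layers}
\sum_\lambda\lambda^{q-2}\|f^\lambda\|_2^2\lesssim\int_{I_0}|f|^r=|I_0| .
\end{equation}

Fix $\lambda$ and start with $h=f^\lambda$. Visit the intervals $I$ in order of decreasing length. At $I$, as long as there is a $\xi\in\R$ for which $c=\av{he_{-\xi}}_I$ satisfies $|c|>\lambda$, replace $h$ by $h-ce_\xi\chi_I$ and record the triple $(c,\xi,I)$. Each replacement lowers $\|h\|_2^2$ by exactly $|c|^2|I|$. So only finitely many occur at each interval, and the recorded triples $(c_j,\xi_j,I_j)$, $j\in\mathcal J_\lambda$, satisfy
\begin{equation}\label{energy}
\lambda\sum_{j\in\mathcal J_\lambda}|c_j||I_j|\le\sum_{j\in\mathcal J_\lambda}|c_j|^2|I_j|\le\|f^\lambda\|_2^2 .
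\end{equation}
Let $h_L$ be the function $h$ at the end of the visit to $L$. Any interval visited by then either contains $L$ or is disjoint from it. Hence
\begin{equation}\label{structure}
f^\lambda=h_L+\sum_{j\in\mathcal J_\lambda:\,I_j\supseteq L}c_je_{\xi_j}\ \text{ on }L,\qquad\sup_\xi|\av{h_Le_{-\xi}}_L|\le\lambda .
\end{equation}

Now define
$$\nu_I=\delta_0+\sum_\lambda\lambda^{q-1}\!\!\sum_{j\in\mathcal J_\lambda:\,I_j^*\supseteq I}\!\!|c_j|\,\delta_{\xi_j},\qquad
W=1+\sum_\lambda\lambda^{q-1}\sum_{j\in\mathcal J_\lambda}|c_j|\,\chi_{I_j^*}.$$
Property (i) is immediate, and $\av W_{I_0}\lesssim1$ follows from \eqref{energy} and \eqref{layers}.

Let $L$ and $\phi$ be as in (ii). Writing $\phi=\int\hat\phi(u)e_u\,du$, we see that $|\phi|\le1$ and $|\av{h_L\phi}_L|\le\lambda$. Also, $I_j\supseteq L$ implies $I_j^*\supseteq I$. So \eqref{structure} gives, for every $\lambda\in2^\Z$,
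$$|\av{f\phi}_L|\le\lambda\av{|f|^r}_L+\lambda+\lambda^{1-q}\int|\av{e_\eta\phi}_L|\,d\nu_I(\eta).$$
Choose $\lambda^q$ comparable to the integral, or let $\lambda\to0$ if the integral vanishes. Since $\av{|f|^r}_L\le2\av{|f|^r}_I$, this proves (ii).\qed

\section{Proof of Lemma \ref{square}}\label{square-sec}

Fix $i$ and $\zeta$, and drop the index $i$. Put $g=fe_{-\zeta}$ and $a(I,\xi)=\rho(I,\xi)^{1/q}$, so that $0<a\lesssim1$ and $\rho^\theta=a^{1-\eps}$. Define
$$\osc(I)=\sup_\psi\big|\big\langle(g-\av g_I)\psi\big\rangle_I\big| ,$$
where $\psi$ ranges over the complex functions on $I$ with Lipschitz constant at most $1/|I|$. (Such suprema are familiar from Wilson's intrinsic square function \cite{W}.) Fix a smooth function of integral $1$ supported in $(0,1)$, and let $\varphi_I$ be its composition with the increasing affine map of $I$ onto $[0,1)$. We take
$$c=\av{g\varphi_I}_I,\qquad\beta(I,\zeta)=\min\big(\osc(I),a(I,\zeta)\big)\,a(I,\zeta)^{\eps-1}.$$

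\subsection*{Proof of \eqref{size} and \eqref{error}}
Let $I$ be good, and write $w=w_I(\xi-\zeta)$. From $w_I(u+v)\le w_I(u)w_I(v)$ we get
\begin{equation}\label{slow}
w^{-N/q}\le a(I,\xi)/a(I,\zeta)\le w^{N/q}.
\end{equation}
An $I$-bump $\phi$ satisfies $|\hat\phi|\lesssim|I|w_I^{-N}$, and hence $\|\hat\phi\|_1\lesssim R$. Applying Lemma \ref{control}(ii) to a small multiple of $e_{-\xi}\phi/R$, and using \eqref{good}, we find
$$\|f\|_{I,\xi}\lesssim a(I,\xi).$$
As $\varphi_I$ is a bounded multiple of an $I$-bump, the case $\xi=\zeta$ gives $|c|\lesssim R\,a(I,\zeta)$. The decay of $\hat\phi$ also gives $\|e_\zeta\|_{I,\xi}\lesssim R^{-1}w^{-N}$, so $\|ce_\zeta\|_{I,\xi}\lesssim a(I,\xi)$ by \eqref{slow}. Since $a\lesssim a^{1-\eps}$, this proves \eqref{size}.

The function $e_{\zeta-\xi}\phi$ is bounded by $1$ and has Lipschitz constant $O(Rw/|I|)$. Furthermore
$$|c-\av g_I|=\big|\big\langle(g-\av g_I)\varphi_I\big\rangle_I\big|\lesssim\osc(I).$$
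Therefore $\|f-ce_\zeta\|_{I,\xi}\lesssim w\osc(I)$. Together with the preceding bounds, this yields
$$\|f-ce_\zeta\|_{I,\xi}\lesssim a(I,\xi)^{1-\eps}\min\big(w\osc(I)\,a(I,\xi)^{\eps-1},\ a(I,\xi)^\eps\big).$$
By \eqref{slow}, the minimum is at most $w^{1+N/q}\beta(I,\zeta)$. This proves \eqref{error}.

\subsection*{Proof of \eqref{carleson}}
Let $I_+$ and $I_-$ be the halves of $I$, and let $\Delta=|\av g_{I_\pm}-\av g_I|$. If $\psi$ is admissible for $\osc(I)$, then $2\psi$ is admissible on each half, and $|\av\psi_{I_+}-\av\psi_{I_-}|\le1/2$. Writing $g-\av g_I=(g-\av g_{I_\pm})+(\av g_{I_\pm}-\av g_I)$ on $I_\pm$, we obtain
$$\osc(I)\le\tfrac14\big(\osc(I_+)+\osc(I_-)+\Delta\big).$$
By Cauchy--Schwarz, $2\osc(I)^2\le\frac12\osc(I_+)^2+\frac12\osc(I_-)^2+\Delta^2$. On the other hand, $|\av g_I|^2+\Delta^2=\frac12|\av g_{I_+}|^2+\frac12|\av g_{I_-}|^2$. So the quantity $H(I)=|\av g_I|^2+\osc(I)^2$ satisfies
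\begin{equation}\label{telescope}
|I|\osc(I)^2\le|I_+|H(I_+)+|I_-|H(I_-)-|I|H(I).
\end{equation}

To bound $H$ we use a variant of $\rho$ suited to sharp cutoffs,
$$\sigma(I)=\int(1+|I||\zeta-\eta|)^{-1}\,d\nu_I(\eta).$$
Note that $\sigma(I)$ increases as $I$ shrinks. We claim that
\begin{equation}\label{leaf}
H(L)\lesssim\sigma(I)^{2/q}\qquad\text{if $L$ is a half of a good interval $I$.}
\end{equation}
Indeed, since $\big\langle(g-\av g_L)\psi\big\rangle_L=\big\langle g(\psi-\av\psi_L)\big\rangle_L$, it is enough to estimate $\av{g\psi}_L$ when $\psi$ is bounded by $1$ on $L$ and has Lipschitz constant at most $1/|L|$. Extend $\psi$ with the same bounds so that it vanishes outside the concentric interval $3L$. By Cauchy--Schwarz and Plancherel,
$$\|\hat\psi\|_1\lesssim|L|^{-1/2}\|\psi\|_2+|L|^{1/2}\|\psi'\|_2\lesssim1 .$$
Integration by parts on $L$ gives $|\av{e_u\psi}_L|\lesssim(1+|I||u|)^{-1}$. Now Lemma \ref{control}(ii), applied to a small multiple of $e_{-\zeta}\psi$, proves \eqref{leaf}.

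Fix a good $J$, a dyadic number $\lambda\lesssim1$, and a constant $K\lesssim1$ such that $K\ge2^N+\|\nu_I\|$ for all good $I$. Consider
\begin{align*}
\mathcal A_\lambda&=\{I\subseteq J\text{ good}:\ \lambda/2<a(I,\zeta)\le\lambda\},\\
\mathcal B_\lambda&=\{I\subseteq J\text{ good}:\ \sigma(I)\le K\lambda^q\}.
\end{align*}
If $I\in\mathcal B_\lambda$, then every interval between $I$ and $J$ is in $\mathcal B_\lambda$. Sum \eqref{telescope} over the members of $\mathcal B_\lambda$ longer than some positive number. The sum telescopes, and is at most $\sum_L|L|H(L)$, where the $L$ are disjoint halves of members of $\mathcal B_\lambda$. By \eqref{leaf},
\begin{equation}\label{stopped}
\sum_{I\in\mathcal B_\lambda}|I|\osc(I)^2\lesssim\lambda^2|J| .
\end{equation}

It remains to account for $\mathcal A_\lambda\setminus\mathcal B_\lambda$. Suppose that $I\in\mathcal A_\lambda$, $I\subseteq I'\subseteq J$ and $|I'|\ge\lambda^{-q}|I|$. Treating $|I||u|\le1$ and $|I||u|>1$ separately, we see that
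$$(1+|I'||u|)^{-1}\le2^Nw_I(u)^{-N}+\lambda^q .$$
As $\nu_{I'}\le\nu_I$, it follows that $\sigma(I')\le2^N\rho(I,\zeta)+\lambda^q\|\nu_I\|\le K\lambda^q$, so $I'\in\mathcal B_\lambda$. Consequently each point lies in $O(1+|\log\lambda|)$ members of $\mathcal A_\lambda\setminus\mathcal B_\lambda$. Combining this with \eqref{stopped} gives
$$\sum_{I\in\mathcal A_\lambda}|I|\beta(I,\zeta)^2\lesssim\lambda^{2\eps-2}\sum_{I\in\mathcal A_\lambda}|I|\min(\osc(I),\lambda)^2\lesssim\lambda^{2\eps}(1+|\log\lambda|)\,|J| .$$
Summing over dyadic $\lambda\lesssim1$ proves \eqref{carleson}.\qed

\section{Conclusion of the proof}\label{conclusion}

We now prove \eqref{local-est}. Fix a good $I$ and $\xi\in\Gamma'$. Let $S$ be a set of $k$ indices at which the numbers $\rho_i(I,\xi_i)$ are largest. Since $0\le\theta_i\le1$ and $\sum_i\theta_i=k$,
\begin{equation}\label{largest}
\prod_{i=1}^n\rho_i(I,\xi_i)^{\theta_i}\le\prod_{i\in S}\rho_i(I,\xi_i).
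\end{equation}

Let $\zeta\in\Gamma'$ be arbitrary, and put $B(I,\zeta)=\sum_i\beta_i(I,\zeta_i)^2$. Split each $f_i$ into the plane wave $c_i(I,\zeta_i)e_{\zeta_i}$ and a remainder. This bounds $A(I,\xi)$ by a sum of $2^n$ terms. By Lemma \ref{single}, the terms with fewer than two remainders vanish, and the others are at most the product of the semi-norms of their entries. We estimate two of the remainders by \eqref{error} and all other entries by \eqref{size}. With \eqref{largest}, this gives
\begin{equation}\label{any-zeta}
A(I,\xi)\lesssim w_I(\xi-\zeta)^{2+2N/q_*}\,B(I,\zeta)\prod_{i\in S}\rho_i(I,\xi_i).
\end{equation}

We next average over $\zeta$. Since $\Gamma'$ is a graph over the coordinates in $S$, we may regard $\mu_{S,I}=\bigotimes_{i\in S}\nu_{i,I}$ as a measure on $\Gamma'$. For the same reason,
$$\Omega(\zeta):=\prod_{i\in S}w_I(\xi_i-\zeta_i)^{-N}\lesssim w_I(\xi-\zeta)^{-N}\qquad(\zeta\in\Gamma').$$
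By the definition of $\rho_i$,
$$\int\Omega\,d\mu_{S,I}=\prod_{i\in S}\rho_i(I,\xi_i)>0 .$$
Integrate \eqref{any-zeta} against $\Omega\,d\mu_{S,I}$ and cancel this product from both sides. By \eqref{N}, the result is
$$A(I,\xi)\lesssim\int w_I(\xi-\zeta)^{-k-1}B(I,\zeta)\,d\mu_I(\zeta),\qquad\mu_I:=\sum_{|S|=k}\mu_{S,I}.$$
The measure $\mu_I$ does not depend on $\xi$. Integrating over $\xi\in\Gamma'$ therefore gives
\begin{equation}\label{AI}
A(I)\lesssim\int B(I,\zeta)\,d\mu_I(\zeta).
\end{equation}

Finally, $\mu_I$ increases as $I$ shrinks, by Lemma \ref{control}(i). So $\mu_I=\sum_{J\supseteq I}\tau_J$, where the measures $\tau_{I_0}=\mu_{I_0}$ and $\tau_J=\mu_J-\mu_{J^*}$, $J\ne I_0$, are non-negative. By \eqref{AI} and \eqref{carleson},
\begin{align*}
\sum_{I\ \mathrm{good}}|I|A(I)&\lesssim\sum_{J\ \mathrm{good}}\int\sum_{I\subseteq J,\ I\ \mathrm{good}}|I|B(I,\zeta)\,d\tau_J(\zeta)\\
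&\lesssim\sum_{J\ \mathrm{good}}|J|\,\|\tau_J\|=\int_{I_0}\ \sup_{I\ni x,\ I\ \mathrm{good}}\|\mu_I\|\,dx\lesssim|I_0| ,
\end{align*}
where the last step uses \eqref{good}. This proves Theorem \ref{local}, and with it Theorems \ref{sparse} and \ref{main}.\qed

\section{Remarks}\label{remarks}

If all of $p_1,\dots,p_{n-1}$ are finite, $T$ extends by density. Otherwise at least one of them is still finite, by \eqref{exponents}. Fix Schwartz functions in the slots with finite exponent. In the other slots, approximate $f_i\in L^\infty$ almost everywhere by Schwartz functions $f_i^{(j)}$ with $\|f_i^{(j)}\|_\infty\le\|f_i\|_\infty$. The difference of the values of $T$ at stages $j$ and $j'$ is a sum of terms, each having an entry $f_i^{(j)}-f_i^{(j')}$.

The function $G$ associated with such a term is dominated by a fixed multiple of $\prod_{l<n,\,p_l<\infty}\M_{r_l}f_l\in L^p$. It also tends to zero locally in measure as $j,j'\to\infty$. Indeed, long intervals contribute little, because a fixed Schwartz function has small averages on them. Intervals of bounded length are handled by the maximal theorem, since $f_i^{(j)}-f_i^{(j')}\to0$ in $L^2_{\mathrm{loc}}$. By \eqref{FG} and dominated convergence, the values of $T$ converge in $L^p$. The limit is independent of the approximations and satisfies \eqref{holder}. Density in the remaining slots then defines $T$ on all of $L^{p_1}\times\dots\times L^{p_{n-1}}$.

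The hypothesis $k<n/2$ is exactly what allows \eqref{qsum} to hold with every $q_i>2$. The graph hypothesis was used only in Section \ref{conclusion}, and only for a set $S$ satisfying \eqref{largest}. Suppose that $(\theta_i)$ is any convex combination of the characteristic vectors of $k$-element sets over which $\Gamma'$ is a graph. Then one of these sets satisfies \eqref{largest}. If also $\theta_i<1/q_i$ for all $i$, then Lemma \ref{square} holds for these $\theta_i$, on taking $\eps$ small. So the same proof gives Theorem \ref{sparse} for degenerate subspaces under this condition, which is of the kind introduced in \cite{V}.

\end{document}
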